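\documentclass[11pt,leqno]{article}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}_\omega}
\newcommand{\im}{\operatorname{im}}
\newcommand{\SL}{\operatorname{SL}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{The Bonahon-Wong-Yang invariants of\\ periodic surface diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
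\maketitle

\begin{abstract}
We compute the Bonahon-Wong-Yang invariant of every periodic diffeomorphism of a closed or punctured hyperbolic surface, at its Fuchsian character and at every root of unity of odd order $n$. It equals $n^d$ times an explicit factor for each cone point and cusp of the quotient orbifold, where $d$ is the complex dimension of the Teichm\"uller space of this orbifold. This decides Wang's volume conjecture for periodic diffeomorphisms. The conjecture fails as soon as a cone order is divisible by $9$ or by a prime $\geq5$, because the invariant then vanishes for infinitely many $n$. For suitable puncture weights it holds in all other cases, and it holds without exception after a change of the root of unity.
\end{abstract}

\section{Introduction}

The invariants studied in this paper were introduced by Bonahon, Wong and Yang \cite{BWY1}, who attached an intertwiner of representations of the Kauffman bracket skein algebra to a surface diffeomorphism. Their construction rests on the representation theory of this algebra at roots of unity, which was developed by Bonahon and Wong \cite{BW1,BW2,BW3} and by Frohman, Kania-Bartoszynska and L\^e \cite{FKL1}. For a pseudo-Anosov diffeomorphism they conjectured that the trace of the intertwiner grows exponentially, at a rate given by the hyperbolic volume of the mapping torus. They confirmed this for the monodromy of the figure eight knot \cite{BWY2}.

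Wang \cite{Wa} subsequently extended the conjecture to periodic diffeomorphisms, whose mapping tori are Seifert manifolds and have simplicial volume zero. Let us recall the setting. Let $S$ be a connected oriented surface of genus $g$ with $p\geq0$ punctures and negative Euler characteristic. Let $\phi$ be an orientation preserving periodic diffeomorphism of order $m$. We may assume that $\phi$ is an isometry of a complete hyperbolic metric of finite area. Let $r\colon\pi_1S\to\SL_2(\C)$ be a lift of its holonomy whose character is fixed by $\phi$. Such a lift exists for example when $m$ is odd, since the number of lifts is a power of two and $H^1(S;\Z/2)$ acts simply transitively on them.

For odd $n\geq3$ and $a$ prime to $n$ we put
\[
q=e^{2\pi ia/n},\qquad (q^{1/2})^n=-1,
\]
and write $\cK(S)$ for the skein algebra with Kauffman variable $q^{1/2}$. Let $T_n$ be the Chebyshev polynomial with $T_n(x+x^{-1})=x^n+x^{-n}$. For each puncture $v$ choose a \emph{puncture weight} $\eta_v+\eta_v^{-1}$, with $\eta_{\phi(v)}=\eta_v$, such that $-\eta_v^n-\eta_v^{-n}$ is the trace of $r$ around $v$.

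Up to isomorphism there is exactly one irreducible $\cK(S)$-module $V$ on which $T_n(\gamma)$ acts by $-\tr r(\gamma)$ for every simple closed curve $\gamma$, and the loop around each puncture acts by its weight. It has dimension
\begin{equation}\label{dimV}
\dim V=n^{3g-3+p}.
\end{equation}
This is the unicity theorem \cite{FKL1} together with the description of the Azumaya locus in \cite{GJS,FKL3}. Hence the automorphism of $\cK(S)$ induced by $\phi$ is conjugation by an operator $\Lambda_\phi$ on $V$, which we normalize by $|\det\Lambda_\phi|=1$. The number $|\tr\Lambda_\phi|$ is the \emph{Bonahon-Wong-Yang invariant} of $\phi$.

\begin{conj}[{Wang \cite[Conjecture 1.2]{Wa}}]\label{Conj}
For $q=e^{2\pi i/n}$ we have
\[
\lim_{n\ \mathrm{odd}\,\to\infty}\frac1n\log|\tr\Lambda_\phi|=0.
\]
\end{conj}

Wang showed that the limit is at most zero if it exists. He proved the conjecture when $m$ is a power of two \cite[Theorem 1.3]{Wa} and, by explicit computation, for the once punctured torus \cite[Theorem 1.4]{Wa}. For the lower bound in general he pointed to the problem of how small a sum of roots of unity can be. We avoid that problem by evaluating the trace in closed form.

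Let $\Gamma=\la\phi\ra$. Suppose that the orbifold $S/\Gamma$ has genus $\bar g$ and a total of $N$ cone points and cusps, and put
\[
d=3\bar g-3+N.
\]
We regard each cone point or cusp as a $\Gamma$-orbit $O$ of points or punctures of $S$. Let $m_O$ be the order of its stabilizer and let $n_O=\gcd(n,m_O)$. For a cone point, let $\theta_O$ be the angle by which $\phi^{|O|}$ rotates the tangent plane at a point of $O$, and set
\[
c_O=\begin{cases}
\dfrac{|\sin(n^*\theta_O/2)|}{|\sin(\theta_O/2)|}&\text{if $n_O=1$, where $nn^*\equiv1\bmod m_O$,}\\[2.5ex]
\dfrac{\sqrt{n_O}}{2|\sin(\theta_O/2)|}&\text{if $n_O>1$ and $2a\equiv\pm1\bmod n_O$,}\\[2ex]
0&\text{otherwise.}
\end{cases}
\]
For a cusp, set $c_O=\sqrt{n_O}$ if $\eta_v^{2n/n_O}=1$ for $v\in O$, and $c_O=0$ otherwise. Our main result is the following.

\begin{thm}\label{Main}
For all $S$, $\phi$, $r$, $q$ and puncture weights as above,
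\[
|\tr\Lambda_\phi|=n^d\prod_Oc_O.
\]
\end{thm}

Theorem \ref{Main} has the following consequence for the conjecture.

\begin{cor}\label{CorConj}
There is a constant $C>0$, depending only on $\phi$, such that $C^{-1}n^d\leq|\tr\Lambda_\phi|\leq Cn^d$ whenever the trace is non-zero. The trace is non-zero whenever $\gcd(n,m)=1$, so the upper limit in Conjecture \ref{Conj} is always zero. Furthermore:
\begin{enumerate}
\item If some cone order of $S/\Gamma$ is divisible by $9$ or by a prime $\geq5$, then for $q=e^{2\pi i/n}$ and all puncture weights the trace vanishes for infinitely many odd $n$. Thus Conjecture \ref{Conj} is false.
\item In all other cases Conjecture \ref{Conj} holds, if $S$ is closed or the weights are given by $\eta_v=\pm1$.
\item If $q$ is chosen with $q^2=e^{2\pi i/n}$ instead, then the limit is zero for every periodic $\phi$, under the same proviso on the weights.
\end{enumerate}
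\end{cor}

The first case occurs on every closed surface of genus $g\geq2$, as the automorphism of order $2g+1$ of the curve $y^2=x^{2g+1}-1$ shows. When $n$ is prime to $m$, we also identify the right hand side of Theorem \ref{Main} with a classical determinant on the tangent space of the character variety (Theorem \ref{Classical}).

To prove Theorem \ref{Main} we puncture $S$ at the points with non-trivial stabilizer. Then $\phi$ preserves an ideal triangulation and acts on a quantum torus by permuting monomials, so that traces become Gauss sums. The module $V$ occurs once in a module over this quantum torus, and we isolate its contribution by a fixed point formula with two terms for each cone point.

Several of our tools come from earlier work. The operator $Q$ of Section \ref{Screening} is, up to a monomial, the off-diagonal term of Bonahon and Wong \cite{BW3}, who used its kernel to construct representations for closed surfaces. Alternating $Q$ with $Q^{n-1}$ is the idea of Felder's complex \cite{Fe}. We find the modulus of the Gauss sums as Howe does for the Weil representation \cite{Ho}. The untwisted case of Lemma \ref{Spectrum} also follows from the trace formula in \cite{FKL2}.

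The paper proceeds as follows. Section \ref{Triangulations} fixes the triangulation and the modules we work with. In Section \ref{Gauss} we evaluate the Gauss sums. In Section \ref{Screening} we construct the screening operators, and in Section \ref{Factors} we use them to locate $V$ among the composition factors. Section \ref{Fixed} contains the fixed point formula and the proof of Theorem \ref{Main}. In Section \ref{Identify} we identify the classical terms and prove Corollary \ref{CorConj}. Appendix \ref{Review} reviews the published facts about the quantum trace that we use, and fixes the notation for them.

\section{Invariant triangulations and admissible modules}\label{Triangulations}

In this section we choose a triangulation on which $\Gamma$ acts, and describe the modules over its quantum torus.

If $S$ is the thrice punctured sphere, then $\dim V=1$ and $d=0$. The order $m$ is at most $3$, and one checks at once that every $c_O$ equals $1$. We exclude this case from now on, so that $S$ contains a simple closed geodesic.

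\subsection*{The triangulation}

We triangulate the closed surface underlying $S/\Gamma$ so that all cone points and cusps are vertices and no edge is a loop. If $\bar g=0$, then $N\geq3$, and we take the double of a triangulated $N$-gon. If $\bar g\geq1$, we take a simplicial triangulation. In this case there may be $k\geq 0$ further vertices, which we call \emph{auxiliary}. For $\bar g=0$ we put $k=0$.

Lift this triangulation to $S$. Let $W\subset S$ be the set of vertices which are not punctures, and let $S^\circ=S\setminus W$. We obtain an ideal triangulation of $S^\circ$ with three properties. The group $\Gamma$ acts freely on its edges and triangles. No edge joins two vertices of the same orbit. Every $v\in W$ has valence at least $3$. We use the notation $m_O$ and $n_O$ for all orbits of vertices, so that $m_O=1$ for the auxiliary ones.

Let $v$ be a vertex of valence $\ell$. We number the edges at $v$ as $e_j$, $j\in\Z/\ell$, so that the $j$-th triangle at $v$ has sides $e_{j-1},e_j,f_j$ in the cyclic order fixed in Appendix \ref{Review}.

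\subsection*{Shear parameters}

The universal cover of $S$ is the upper half plane, so every lift of a vertex is a point of $\C P^1$. The two endpoints of a lifted edge are distinct. Move a lift of $v$ to $\infty$ by a M\"obius transformation, and let $u_j$, $j\in\Z$, be the other endpoints of the consecutive lifts of the $e_j$ at this point. The shear parameter of $e_j$ is
\[
x_j=x_{e_j}=\frac{u_{j+1}-u_j}{u_j-u_{j-1}}\in\C^*.
\]
These parameters are $\Gamma$-invariant. If $v\in W$, then $u_\ell=u_0$, and therefore
\begin{equation}\label{closing}
1+x_1+x_1x_2+\dots+x_1\cdots x_{\ell-1}=0.
\end{equation}
Let $O$ be the orbit of $v$. The stabilizer of the lift of $v$ in the orbifold group is generated by an affine map taking $u_j$ to $u_{j+\ell/m_O}$. Its derivative is
\begin{equation}\label{mu}
\mu_O=x_1\cdots x_{\ell/m_O}=\begin{cases}1&\text{if $v$ is a puncture of $S$,}\\ e^{\pm2\pi i/m_O}&\text{if $v\in W$.}\end{cases}
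\end{equation}

\subsection*{Admissible modules}

Let $\cT$ be the balanced quantum torus of the triangulation. It has monomials $Z^b$, central elements $H_v=Z^{h_v}$, and the parameter $t=\omega^4=q^{\pm1}$. Through the quantum trace, every $\cT$-module is a $\cK(S^\circ)$-module.

We view $r$ as a representation of $\pi_1S^\circ$, and let $\zeta$ be the character provided by (A4). Any two such characters differ by a homomorphism $L_0/2L\to\{\pm1\}$, which multiplies the value on $T_n(\gamma)$ by its value on $[\gamma]$. Since $\tr r$ never vanishes and the classes $[\gamma]$ generate $L_0/2L$, the character $\zeta$ is unique. In particular it is $\phi$-invariant.

\begin{defn}
An irreducible $\cT$-module $E$ is \emph{admissible} if the monomials $Z^{nb}$ act by $\zeta$, if $H_v=\eta_v$ at every puncture of $S$, and if $H_v\in\{-t,-t^{-1}\}$ at every $v\in W$. It is \emph{equivariant} if it comes with an operator $\Lambda$ of finite order such that $\Lambda X\Lambda^{-1}=\phi(X)$ for all $X\in\cT$.
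\end{defn}

The holonomy around $v\in W$ is trivial, so $\zeta(H_v^n)=-1$. By (A3), every choice of the values $-t^{\pm1}$ is therefore realized by a unique admissible module, and
\begin{equation}\label{dimE}
\dim E=n^{3g-3+p+|W|}.
\end{equation}
If the choice is constant on orbits, then $E$ is isomorphic to its twist by $\phi$. The $m$-th power of the isomorphism is a scalar, so $E$ can be made equivariant.

\section{Gauss sums}\label{Gauss}

We now compute the trace of $\Lambda$ on an equivariant module, and show that it is spread evenly over the eigenspaces of a family of disjoint curves.

\begin{prop}\label{GaussProp}
Let $E$ be an equivariant admissible module. If
\begin{equation}\label{criterion}
H_v^{2n/n_O}=\mu_O^{m_O/n_O}\qquad(v\in O)
\end{equation}
holds on $E$ for every orbit $O$ of vertices, then $|\tr\Lambda|=n^{d+k}\prod_O\sqrt{n_O}$. Otherwise $\tr\Lambda=0$.
\end{prop}

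\begin{proof}
Since $\Lambda$ has finite order, $|\tr\Lambda|^2$ is the trace of conjugation by $\Lambda$ on $\operatorname{End}E$. By (A3), this space has a basis of monomials indexed by the group $M$ in the exact sequence
\[
0\to(\Z/n)^{\mathrm{vertices}}\xrightarrow{\ v\mapsto h_v\ }(\Z/n)^{\mathrm{edges}}\to M\to0.
\]
As $n$ is odd, we may represent the elements of $M$ by vectors in $2L$. For $b\in M^\phi$ the monomial $\psi(b)=Z^{\phi b}Z^{-b}$ is a scalar, and $\psi$ is a character of $M^\phi$. Hence $|\tr\Lambda|^2=\sum_{b\in M^\phi}\psi(b)$. This is $|M^\phi|$ if $\psi$ is trivial, and zero otherwise.

Apply the snake lemma to $\phi-1$. The coinvariants of the first two terms belong to the quotient triangulation, and the induced map sends $O$ to $m_O\bar h_O$, where the vectors $\bar h_O$ are independent modulo $n$. Its kernel is therefore $\bigoplus_O\Z/n_O$. The quotient has $2(d+k)$ more edges than vertices, so that
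\[
|M^\phi|=n^{2(d+k)}\prod_On_O.
\]

We also obtain generators of $M^\phi$. First there are the invariant vectors in $2L$, on which $\psi=1$. Next, for each orbit $O$ choose $v\in O$ and put $w=e_1+\dots+e_{\ell/m_O}$. The vector $h_v-m_Ow$ vanishes in the coinvariants of $L$, so there is $b_O\in2L$ with
\[
\phi b_O-b_O=\frac{2n}{n_O}(h_v-m_Ow).
\]
The connecting map sends $b_O$ to a generator of the summand $\Z/n_O$. Since $\la\phi b_O,b_O\ra=\la\phi b_O-b_O,b_O\ra\in4n\Z$, we get from \eqref{mu}
\[
\psi(b_O)=Z^{\phi b_O-b_O}=H_v^{2n/n_O}\mu_O^{-m_O/n_O}.\qedhere
\]
\end{proof}

Let us call a simple closed curve $\gamma$ in $S^\circ$ \emph{hyperbolic} if $\tr r(\gamma)\neq\pm2$. The equation $T_n(X)=-\tr r(\gamma)$ then has $n$ distinct roots. So $\gamma$ is diagonalizable on every admissible module, and its spectral projectors are polynomials in $\gamma$.

\begin{lem}\label{Spectrum}
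Let $E$ be admissible, and let $\gamma_0,\dots,\gamma_j$ be disjoint, pairwise non-isotopic hyperbolic curves in $S^\circ$. Let $\pi$ be any one of their $n^{j+1}$ joint spectral projectors.
\begin{enumerate}
\item The rank of $\pi$ is $n^{-j-1}\dim E$.
\item Suppose that $E$ is equivariant, and that the $\gamma_i$ map homeomorphically onto disjoint, pairwise non-isotopic curves $\bar\gamma_i$ in $S^\circ/\Gamma$. Then $\tr(\Lambda\pi)=n^{-j-1}\tr\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove the second statement. The same proof with $\Gamma=1$ and $\Lambda=1$ gives the first.

Write $|b|$ for the sum of the coordinates of $b$, and twist the action on $E$ by the automorphism $Z^b\mapsto z^{-|b|}Z^b$, $z\in\C^*$. This automorphism commutes with $\phi$. Let $A_i(z)$ be $z^{|[\gamma_i]|}$ times the twisted action of $\gamma_i$. By (A1) it is a polynomial in $z$, and $A_i(0)$ is a non-zero multiple of $Z^{[\gamma_i]}$.

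By (A4), $T_n(\gamma_i)$ still acts by a scalar. Thus $A_i(z)$ satisfies a monic equation of degree $n$ whose coefficients are polynomials in $z$. Its roots are distinct for $z=1$. They are also distinct for $z=0$, where the equation reads $X^n=\mathrm{const}\neq0$. Choose a path from $1$ to $0$ along which the roots of all these equations stay distinct. Along this path $\pi$ extends to a continuous family of projectors.

The projectors $\Lambda^u\pi\Lambda^{-u}$ commute, because the translates of the $\gamma_i$ are disjoint. Let $P_u$ be the product of the first $u+1$ of them. Then
\[
\tr(\Lambda P_u)=\tr(P_u\Lambda P_u)=\tr(P_{u+1}\Lambda).
\]
So $\tr(\Lambda\pi)$ is the trace of $\Lambda$ on the invariant subspace $\im P_{m-1}$. It lies in a finite set, and is therefore constant along the path.

At $z=0$, the operator $n^{j+1}\pi$ is the identity plus a combination of monomials $Z^b$ with $b=\sum a_i[\gamma_i]$, where $0\leq a_i<n$ and not all $a_i$ vanish. It remains to see that $\tr(\Lambda Z^b)=0$.

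Let $\bar b=\sum a_i[\bar\gamma_i]$. Suppose that $\bar b$ lies in the radical of the form of the quotient triangulation modulo $n$. By (A3), $\bar b+\sum c_O\bar h_O$ is then divisible by $n$ for some integers $c_O\geq0$. Dividing by the odd number $n$ preserves the parity conditions and triangle inequalities which characterize normal coordinates. Hence the multicurve with these coordinates consists of $n$ parallel copies of another one. The $\bar\gamma_i$ are distinct and not peripheral, so $n$ divides every $a_i$, a contradiction.

We can thus find an edge $\bar e$ with $\la\bar e,\bar b\ra\not\equiv0\bmod n$. Let $c$ be twice the sum of its lifts. Conjugation by $Z^c$ fixes $\Lambda$ and multiplies $Z^b$ by $t^{\la\bar e,\bar b\ra}\neq1$. Therefore $\tr(\Lambda Z^b)=0$.
\end{proof}

\section{Screening operators}\label{Screening}

In this section we fix $v\in W$ and an admissible module $E$ with $H_v=-t$. We will construct $\cK(S^\circ)$-linear maps in both directions between $E$ and the module with $H_v=-t^{-1}$. We write $h=h_v$ and $H=H_v$.

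\subsection*{The definition}

Adjoin a generator $y_1$ to $L$, and define $y_j$ for all $j\in\Z$ by $y_{j+1}=y_j+e_j$. Extend the skew form by
\begin{equation}\label{yform}
\la y_j,b\ra=b(e_{j-1})+b(e_j)-b(f_j),\qquad b\in L,
\end{equation}
where $b(e)$ is the coefficient of $e$ in $b$. This is consistent, because
\[
\la e_j,b\ra=b(e_{j+1})-b(e_{j-1})+b(f_j)-b(f_{j+1}).
\]
We have $\la y_j,h\ra=2$ and $\la y_j,h_w\ra=0$ for $w\neq v$. Moreover $\la y_i,y_j\ra=1$ for $0<j-i<\ell$. The monomials $Y_j=Z^{2y_j}$ therefore satisfy
\begin{equation}\label{Yrel}
Y_iY_j=t^2Y_jY_i\quad(0<j-i<\ell),\qquad HY_j=t^{-2}Y_jH,\qquad Y_{j+\ell}^i=t^{-2i^2}Y_j^iH^{2i}.
\end{equation}

Induce $E$ up to the quantum torus of $L_0\oplus2\Z y_1$. The result is $\bigoplus_{j\in\Z}E_j$, where $E_j=Y_1^jE$. Each $E_j$ is an irreducible $\cT$-module with $H=-t^{1-2j}$, on which the $Z^{nb}$ and the other $H_w$ take the same values as on $E$. In particular $E_1$ is admissible. Since $Y_1^n$ commutes with $\cT$, it defines an isomorphism $E_0\cong E_n$. Note also that
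\begin{equation}\label{Ypower}
Y_j^n=x_1\cdots x_{j-1}\,Y_1^n\qquad(j\geq1).
\end{equation}
The \emph{screening operator} is $Q=Y_1+\dots+Y_\ell$.

Let $I_v$ be the kernel of $\cK(S^\circ)\to\cK(S^\circ\cup\{v\})$. It is spanned by the differences of links which are related by sweeping a strand across $v\times[0,1]$.

\begin{prop}\label{ScreenProp}
The maps $Q\colon E_0\to E_1$ and $Q^{n-1}\colon E_1\to E_n$ have the following properties.
\begin{enumerate}
\item They do not change if $Q$ is replaced by the sum of any $\ell$ consecutive $Y_j$.
\item We have $\dim\ker Q=n^{-1}\dim E$, $\ \ker Q^{n-1}=\im Q$ and $\im Q^{n-1}=Y_1^n\ker Q$.
\item They are $\cK(S^\circ)$-linear, and $I_v$ annihilates $\ker Q$.
\end{enumerate}
\end{prop}

\subsection*{The linear algebra}

\begin{proof}[Proof of (1) and (2)]
Put $B=Y_2+\dots+Y_\ell$. By \eqref{Yrel} and the quantum binomial formula with base $t^2$,
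\[
(Y_1+B)^s=\sum_i\binom si_{t^2}B^{s-i}Y_1^i,\qquad
(B+Y_{\ell+1})^s=\sum_i\binom si_{t^2}t^{-2is}B^{s-i}Y_1^iH^{2i}.
\]
These agree wherever $H^2=t^{2s}$. This is the case for $s=1$ on $E_0$ and for $s=n-1$ on $E_1$. Repeating the argument proves (1).

Write $Q=Y_1(1+R)$ with $R=Y_1^{-1}B\in\cT$. Since $t^2$ is a primitive $n$-th root of unity, \eqref{Ypower} and \eqref{closing} give $B^n=Y_2^n+\dots+Y_\ell^n=-Y_1^n$. As $n$ is odd, we get $R^n=-1$. Furthermore $RY_1=t^{-2}Y_1R$, so that
\[
Q^{n-1}Y_1=Y_1^n\prod_{i=1}^{n-1}(1+t^{-2i}R).
\]
The product is $n$ times the spectral projector of $R$ onto $\ker(1+R)=\ker Q$. This proves the two equalities of subspaces in (2).

For the dimension it suffices to show that $\tr R^s=0$ for $0<s<n$. The element $R^s$ is a combination of monomials $Z^{2b}$ with $b=\sum b_je_j$ and
\[
s=b_1\geq b_2\geq\dots\geq b_\ell=0.
\]
Such a monomial has trace zero unless it is central, that is, unless $b\equiv\sum c_wh_w\bmod n$ for some $c_w$. Since $b(f_j)=0$, this congruence implies $b_{j-1}+b_j\equiv2c_v$ for all $j$. Hence $b_{j+1}=b_{j-1}$ for all $j$. As $\ell\geq3$ and the sequence is monotone, it must be constant, which it is not.
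\end{proof}

\subsection*{The quantum trace near the vertex}

\begin{proof}[Proof of (3)]
Cut $S^\circ$ along the edges $f_j$ into a once punctured $\ell$-gon $D$ and a remainder. This embeds $L$ in the sum of the two edge lattices. Formula \eqref{yform}, with $f_j$ now denoting the side of $D$, extends the form to this larger lattice with $y_1$ adjoined. We induce $E$ up to the corresponding quantum torus. The result contains $\bigoplus E_j$ as a summand, and (1) remains valid on the eigenspaces $H=-t$ and $H=-t^{-1}$.

By (A2), the quantum trace of a link is a sum of products of quantum traces of stated tangles in $D$ and in the remainder. All of these commute with $H$, and the latter commute with the $Y_j$.

For $0<j-i<\ell$ consider the arc in $D$ from $f_i$ to $f_j$ which crosses $e_i,\dots,e_{j-1}$. Give its endpoints the states $\epsilon,\epsilon'=\pm1$, and put
\[
i'=i-\tfrac{1-\epsilon}2,\qquad j'=j-\tfrac{1-\epsilon'}2,\qquad\beta=\epsilon f_i+\epsilon'f_j-y_i-y_j.
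\]
By the corner rule (A2), the states which contribute are $+$ on $e_i,\dots,e_{l-1}$ and $-$ on $e_l,\dots,e_{j-1}$, where $i'<l\leq j'$. The corresponding monomial is $Z^{\beta+2y_l}$.

Let $l$ range over $\ell$ consecutive integers which include $i$ and $j$. Then \eqref{yform} gives
\[
\la y_l,\beta\ra=\begin{cases}-2&l\leq i',\\0&i'<l\leq j',\\2&l>j'.\end{cases}
\]
The quantum trace of the arc is therefore
\begin{equation}\label{arc}
A=Z^\beta\,(Y_{i'+1}+\dots+Y_{j'}).
\end{equation}
Both factors commute with the sum in parentheses. Each of the other $Y_l$ in our range commutes with the two factors up to opposite powers of $t^2$. So $A$ commutes with the sum of all the $Y_l$ in this range. By (1), it commutes with $Q$ on the eigenspace $H=-t$ and with $Q^{n-1}$ on the eigenspace $H=-t^{-1}$. Since these arcs generate the stated skein algebra of $D$, both maps are $\cK(S^\circ)$-linear.

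Next consider the arc with the same stated endpoints which passes on the other side of $v$. It runs from $f_j$ to $f_{i+\ell}$. By \eqref{arc} and $\la\beta,h\ra=-4$, its quantum trace is
\[
A'=Z^{\beta-h}(Y_{j'+1}+\dots+Y_{i'+\ell})=t^{-1}Z^\beta H^{-1}(Y_{j'+1}+\dots+Y_{i'+\ell}).
\]
Applied to the eigenspace $H=-t$, the last factor lands in the eigenspace $H=-t^{-1}$. Thus
\begin{equation}\label{sweep}
A-A'=Z^\beta Q\qquad\text{on the eigenspace $H=-t$.}
\end{equation}

Finally, take two links related by a sweep across $v\times[0,1]$. Slide the moving strand up along this line until it lies above the rest of the link. We may arrange that it runs from near $f_1$ to near $f_2$, along one of the two arcs above. Push it into these two sides using the boundary relation of the stated skein algebra. The difference of the two links becomes a combination of products of elements $A-A'$ with other stated tangles. All stated tangles preserve the kernel of $Q$ in the eigenspace $H=-t$, and $A-A'$ vanishes there by \eqref{sweep}. Hence $I_v$ annihilates $\ker Q$.
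\end{proof}

\section{Composition factors}\label{Factors}

We will see in this section that $V$ occurs exactly once in an admissible module with $H_v=-t$ on $W$, and we remove the auxiliary vertices from the trace. A \emph{constituent} of a module is a composition factor over $\cK(S^\circ)$.

\begin{lem}\label{Detect}
Let $E$ be admissible with $H_v=-t$ for some $v\in W$. Let $\gamma,\gamma'$ be hyperbolic curves bounding an annulus in $S$ which meets $W$ only in $v$. Let $\pi_v$ be the sum of their $n$ joint spectral projectors with equal eigenvalues.

Then $\pi_v$ is the identity on every constituent annihilated by $I_v$, and zero on every other constituent. The constituents of $\ker Q$ are of the first kind, and those of $E/\ker Q$ are of the second.
\end{lem}

\begin{proof}
Since $\gamma-\gamma'\in I_v$, the projector $\pi_v$ is the identity on every subquotient annihilated by $I_v$, and in particular on $\ker Q$. The two curves are not isotopic in $S^\circ$, as $S$ is not a closed torus. By Lemma \ref{Spectrum} and Proposition \ref{ScreenProp}, the rank of $\pi_v$ is $n^{-1}\dim E=\dim\ker Q$. Hence $\pi_v$ vanishes on $E/\ker Q$.
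\end{proof}

Note that such curves exist for every $v$, since $S$ contains a simple closed geodesic.

\begin{cor}\label{Once}
Let $E$ be admissible with $H_v=-t$ for all $v\in W$. Then exactly one constituent of $E$ is annihilated by all the $I_v$, and it is isomorphic to $V$.
\end{cor}

\begin{proof}
Isotope an annulus around a simple closed geodesic until it contains $W$. Inside it choose parallel curves $\gamma_0,\dots,\gamma_{|W|}$, with one point of $W$ between any two consecutive ones. By Lemma \ref{Detect}, the total dimension of the constituents in question is the rank of $\prod_v\pi_v$. By Lemma \ref{Spectrum} and \eqref{dimE} this rank is $n^{3g-3+p}$.

These constituents are irreducible modules over $\cK(S)=\cK(S^\circ)/\sum I_v$ with the same invariants as $V$. The claim follows from the uniqueness of $V$ and \eqref{dimV}.
\end{proof}

Now let $E$ be equivariant, and consider a composition series for the joint action of $\cK(S^\circ)$ and $\Lambda$. Each factor $X$ is semisimple over $\cK(S^\circ)$, and $\Lambda$ permutes its isotypic components transitively. If there is more than one component, then $\Lambda$ composed with any skein element has trace zero on $X$. If $X$ is isotypic, then the set $\{v\in W\mid I_vX=0\}$ is $\Gamma$-invariant.

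\begin{defn}
For a $\Gamma$-invariant subset $U\subset W$, let $\tr_U(E)$ be the sum of the traces of $\Lambda$ on those isotypic factors which are annihilated by $I_v$ for all $v\in U$.
\end{defn}

Thus $\tr_\emptyset(E)$ is the trace of $\Lambda$ on $E$. If $H_v=-t$ on $W$, then by Corollary \ref{Once} the operator $\Lambda$ induces an intertwiner of finite order on $V$, and
\begin{equation}\label{trW}
|\tr_W(E)|=|\tr\Lambda_\phi|.
\end{equation}

\begin{prop}\label{Aux}
Let $U_0\subset W$ be the set of lifts of the auxiliary vertices, and let $E$ be equivariant and admissible with $H_v=-t$ on $U_0$. Then $\tr_{U_0}(E)=n^{-k}\tr_\emptyset(E)$.
\end{prop}

\begin{proof}
We may assume $k>0$, so that $\bar g\geq1$. Choose a one-holed torus in $S/\Gamma$ which contains no cone point or cusp. The monodromy of the covering restricts to a homomorphism $\Z^2\to\Gamma$. Since $\Gamma$ is cyclic, this homomorphism kills a primitive vector. We obtain a non-separating simple closed curve which lifts homeomorphically to $S$, and its lifts are hyperbolic.

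Isotope an annulus around this curve, away from the cone points and cusps, until it contains the $k$ auxiliary vertices. Lift it to $S$. In the lift choose parallel curves $\gamma_0,\dots,\gamma_k$ separated by points $v_1,\dots,v_k$, one from each orbit in $U_0$. Since $S/\Gamma$ is a hyperbolic orbifold, the images of these curves are pairwise non-isotopic in $S^\circ/\Gamma$.

By Lemma \ref{Detect} we have $\tr_{U_0}(E)=\tr(\Lambda\pi_{v_1}\cdots\pi_{v_k})$. The product is a sum of $n$ joint spectral projectors, so the second part of Lemma \ref{Spectrum} gives the result.
\end{proof}

\section{A fixed point formula}\label{Fixed}

It remains to fill in the cone points. For a cone point $O$ choose $v_0\in O$ and put $s=|O|$. The map $\phi^s$ shifts the edges at $v_0$ by $\delta=\rho\,\ell/m_O$ steps, where $0<\rho<m_O$ is prime to $m_O$. By \eqref{mu},
\[
\chi_O:=x_1\cdots x_\delta=\mu_O^\rho=e^{\pm i\theta_O}\neq1.
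\]

\begin{prop}\label{FixedProp}
Let $E$ be equivariant and admissible with $H_v=-t$ on $O$. There is an equivariant admissible module $E^O$, with $H_v=-t^{-1}$ on $O$ and the same $H_w$ elsewhere, such that
\begin{equation}\label{lefschetz}
\tr_{U\cup O}(E)=\frac{\tr_U(E)-\tr_U(E^O)}{1-\chi_O}
\end{equation}
for every $\Gamma$-invariant $U\subset W\setminus O$. If $n_O=1$, then moreover
\begin{equation}\label{phase}
\tr_\emptyset(E^O)=\chi_O^{n^*}\tr_\emptyset(E).
\end{equation}
\end{prop}

Formula \eqref{lefschetz} has the shape of the Atiyah-Bott formula \cite{AB} for a rotation of $\C P^1$ with multiplier $\chi_O$. Our proof is purely algebraic.

\begin{proof}
Let $v_u=\phi^u(v_0)$ for $0\leq u<s$, and number the edges at $v_u$ by transport from $v_0$. Adjoin the vectors $y_j^{(u)}$ of Section \ref{Screening} for all these vertices. No triangle contains two points of $O$. We may therefore declare vectors with different $u$ to be orthogonal, and the screening operators $Q_u$ commute.

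Extend $\phi$ by $y_j^{(u)}\mapsto y_j^{(u+1)}$ for $u<s-1$ and by $y_j^{(s-1)}\mapsto y_{j+\delta}^{(0)}$. This preserves the form. Hence $\Lambda$ extends to the induced module by $\Lambda(Xx)=\phi(X)\Lambda x$. Put $Y=\prod_uY_1^{(u)}$ and $E^O=YE$. This is an admissible module preserved by $\Lambda$. By \eqref{Yrel}, $\Lambda$ has finite order on it.

By Proposition \ref{ScreenProp}, the maps
\[
\partial_+=\prod_uQ_u\colon E\to E^O,\qquad\partial_-=\prod_uQ_u^{n-1}\colon E^O\to Y^nE
\]
are $\cK(S^\circ)$-linear and commute with $\Lambda$. By \eqref{Ypower} we have $\phi(Y^n)=\chi_OY^n$. Thus $Y^nE$ is a copy of $E$ on which $\Lambda$ has been multiplied by $\chi_O$.

An isotypic factor is annihilated by $I_v$ either for all $v\in O$ or for none. Let us call these the factors of the first and second kind.

The map $\partial_+$ is a composition of maps $Q_u$ between admissible modules. By Proposition \ref{ScreenProp}, the cokernel of $Q_u$ is isomorphic to its kernel, and both are annihilated by $I_{v_u}$. So the kernel and cokernel of $\partial_+$ contain no factor of the second kind. Similarly, the kernel and cokernel of $Q_u^{n-1}$ are both isomorphic to $\im Q_u$. By Lemma \ref{Detect}, no constituent of $\im Q_u$ is annihilated by $I_{v_u}$. So the kernel and cokernel of $\partial_-$ contain no factor of the first kind.

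Write $\tr_U(E)=\tau_1+\tau_2$ according to the two kinds, so that $\tau_1=\tr_{U\cup O}(E)$. We have shown that $\tr_U(E^O)=\chi_O\tau_1+\tau_2$. This proves \eqref{lefschetz}.

Now suppose $n_O=1$, and write $\rho=\alpha m_O+\beta n$ with $\alpha,\beta\in\Z$. Let $h=h_{v_0}$ and $w=e_1+\dots+e_{\ell/m_O}$. The vectors $e_1+\dots+e_\delta$ and $\alpha h+\beta nw$ agree in the coinvariants of $L$. Hence there is $b\in2L$ such that the vector $y=b+2\sum_uy_1^{(u)}$ satisfies
\[
\phi y-y=2\alpha h+2\beta nw.
\]
We have $\la y,2\alpha h\ra=8\alpha$ and $\la y,2\beta nw\ra\in4n\Z$. On $E$ we therefore get
\[
\phi(Z^y)=t^{-2\alpha}Z^yH_{v_0}^{2\alpha}\mu_O^\beta=\mu_O^\beta Z^y.
\]
So the linear isomorphism $Z^y\colon E\to E^O$ satisfies $\Lambda Z^y=\mu_O^\beta Z^y\Lambda$. Since $\beta\equiv\rho n^*\bmod m_O$, this is \eqref{phase}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $U_1$ be the union of $U_0$ and the cone points with $n_O=1$. Start from Proposition \ref{Aux} and add these cone points one at a time. By \eqref{lefschetz} and \eqref{phase}, every equivariant admissible module $F$ with $H_v=-t$ on $U_1$ satisfies
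\begin{equation}\label{coprime}
\tr_{U_1}(F)=n^{-k}\prod_{\substack{O\text{ cone point}\\n_O=1}}\frac{1-\chi_O^{n^*}}{1-\chi_O}\cdot\tr_\emptyset(F).
\end{equation}

Let $J$ be the set of remaining cone points, and let $E$ be equivariant and admissible with $H_v=-t$ on $W$. Repeated use of \eqref{lefschetz} gives
\begin{equation}\label{sum}
\tr_W(E)=\prod_{O\in J}\frac1{1-\chi_O}\sum_{I\subset J}(-1)^{|I|}\tr_{U_1}(E^I).
\end{equation}
Here $E^I$ is equivariant and admissible, with $H_v=-t^{-1}$ on the orbits in $I$ and $H_v=-t$ on the rest of $W$.

We evaluate each term by \eqref{coprime} and Proposition \ref{GaussProp}. Condition \eqref{criterion} is automatic when $n_O=1$. At a cusp it reads $\eta_v^{2n/n_O}=1$.

For $O\in J$ the right hand side of \eqref{criterion} is $e^{\pm2\pi i/n_O}$. The left hand side is $e^{4\pi ia/n_O}$ for one value of $H_v$ and $e^{-4\pi ia/n_O}$ for the other. These two numbers differ, since $n_O\geq3$ is odd and prime to $a$. So the condition holds for exactly one of the two values if $2a\equiv\pm1\bmod n_O$, and for neither otherwise.

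Thus all terms of \eqref{sum} vanish if some $c_O$ is zero. In the other case exactly one term survives, and it has $|\tr_\emptyset(E^I)|=n^{d+k}\prod_O\sqrt{n_O}$. The theorem now follows from \eqref{trW} and $|1-e^{i\theta}|=2|\sin(\theta/2)|$.
\end{proof}

\section{Identifying the classical terms}\label{Identify}

In this section we express the invariant through the action of $\phi$ on the character variety, and return to the conjecture.

\subsection*{The tangent space}

Let $j$ be the inclusion of $S$ into the closed surface $\hat S$, and let
\[
T=H^1(\hat S;j_*\operatorname{Ad}r)
\]
be the parabolic cohomology. This is the tangent space at $r$ to the character variety with fixed traces at the punctures, and $\Gamma$ acts on it.

\begin{thm}\label{Classical}
We have $\dim T^\phi=2d$. If $nn^*\equiv1\bmod m$ and $\sigma=\phi^{n^*}$, then
\[
|\tr\Lambda_\phi|^2=\det\bigl(1+\sigma+\dots+\sigma^{n-1}\,\big|\,T\bigr).
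\]
\end{thm}

\begin{proof}
Since $r$ is irreducible and non-elementary, the cohomology in degrees $0$ and $2$ vanishes. We compute the class of $T$ in the representation ring of $\Gamma$ from the cochains of our triangulation. The action on edges and triangles is free, and the quotient has $2\bar g-2+N+k$ more edges than triangles.

An auxiliary orbit contributes three copies of the regular representation to the $0$-cochains. A cusp contributes the permutation representation $\C[O]$. A cone point contributes $\C[O]+R_{\chi_O}+R_{\chi_O^{-1}}$, where $R_\chi$ is induced from the character with $\phi^{|O|}\mapsto\chi$. Hence
\[
[T]=3(2\bar g-2+N)\,\C[\Gamma]-\sum_O\C[O]-\sum_{O\text{ cone point}}\bigl(R_{\chi_O}+R_{\chi_O^{-1}}\bigr).
\]
This gives $\dim T^\phi=2d$.

The determinant in the statement is multiplicative in the representation. It equals $n$ on the permutation representation of an orbit. On $R_\chi$ it equals
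\[
\frac{\det(1-\phi)}{\det(1-\sigma)}=\frac{1-\chi}{1-\chi^{n^*}}.
\]
Its value on $T$ is therefore $n^{2d}\prod_Oc_O^2$, and Theorem \ref{Main} applies.
\end{proof}

\subsection*{The conjecture}

\begin{proof}[Proof of Corollary \ref{CorConj}]
For fixed $\phi$ the factors $c_O$ take only finitely many values, which gives the constant $C$. If $\gcd(n,m)=1$, then every $n_O$ is $1$ and no factor vanishes. So the limit in question is zero precisely when the trace vanishes for only finitely many $n$.

For $a=1$ the factor of a cone point is non-zero exactly when $n_O\in\{1,3\}$. If $m_O$ has an odd divisor $m'\geq5$, this fails for every odd multiple $n$ of $m'$. Such a divisor exists if and only if $m_O$ is divisible by $9$ or by a prime $\geq5$. This proves (1).

The holonomy at each puncture has trace $\pm2$, so we can choose $\eta_v=\pm1$. Then no factor of a cusp vanishes, which gives (2). In (3) we have $2a\equiv1\bmod n$, so no factor of a cone point vanishes either.
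\end{proof}

The other puncture weights are just as easy to treat. In \cite{BWY1,Wa} they have the form $\eta_v=e^{\pi il_v/n}$, with integers $l_v$ independent of $n$. The factor of the cusp through $v$ is then non-zero exactly when $n_O$ divides $l_v$. Hence, for these weights, Conjecture \ref{Conj} holds if and only if the odd part of every cone order is $1$ or $3$, and the odd part of $m_O$ divides $l_v$ at every cusp.

As an example, take the genus two curve $y^2=x^5-1$ with $\phi(x,y)=(e^{2\pi i/5}x,y)$. There are three fixed points, with angles $2\pi/5$, $2\pi/5$ and $4\pi/5$, and $d=0$. For $q=e^{2\pi i/n}$ the module $V$ has dimension $n^3$, and
\[
|\tr\Lambda_\phi|=\begin{cases}1&n\equiv\pm1\bmod5,\\ \frac{1+\sqrt5}2&n\equiv\pm2\bmod5,\\0&n\equiv0\bmod5.\end{cases}
\]

\appendix
\section{Review of the quantum trace}\label{Review}

For reference we collect the results on the quantum trace in the form in which we have used them.

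Let $F$ be an ideally triangulated surface of genus $g$ without self-folded triangles. Let $L$ be the free abelian group on the edges. Let $L_0\subset L$ consist of the vectors whose sum over the sides of every triangle is even. An orientation orders the sides of each triangle cyclically. The skew form $\la\cdot,\cdot\ra$ on $L$ is the sum over the triangles of the forms with $\la e,e'\ra=1$ whenever $e'$ follows $e$.

Let $\omega^2=q^{\pm1/2}$ and $t=\omega^4$. The sign depends on orientation conventions and plays no role in our arguments. The quantum torus of a lattice with a skew form has a basis $Z^b$ with
\[
Z^bZ^c=\omega^{\la b,c\ra}Z^{b+c}.
\]
We write $\cT$ for the quantum torus of $L_0$. For a puncture $v$ of $F$, let $h_v$ be the sum of the edges ending at $v$, and let $H_v=Z^{h_v}$. For a simple closed curve $\gamma$, let $[\gamma]\in L_0$ be the vector of its intersection numbers with the edges.

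\begin{itemize}
\item[(A1)] \cite{BW0} There is an algebra homomorphism $\Tr\colon\cK(F)\to\cT$, which commutes with orientation preserving automorphisms of the triangulation. It sends the loop around $v$ to $H_v+H_v^{-1}$. For a simple closed curve, $\Tr(\gamma)$ is a non-zero multiple of $Z^{[\gamma]}$ plus a combination of monomials $Z^b$ with $b\neq[\gamma]$ and $b\leq[\gamma]$ in every coordinate.

\item[(A2)] \cite{BW0,Le} The quantum trace extends to the stated skein algebras of triangulated surfaces with boundary. When the surface is cut along an edge, it is the sum over all states at the new endpoints. Consider an arc in a triangle from a side $e$ to the next side $e'$, with states $\epsilon,\epsilon'$. Its quantum trace is $0$ for $(\epsilon,\epsilon')=(-,+)$, and $Z^{\epsilon e+\epsilon'e'}$ otherwise. The opposite convention is obtained by $Z^b\mapsto Z^{-b}$ and reversing all states.

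In a stated skein algebra, a strand near a boundary edge is a linear combination of the tangles obtained by pushing it into that edge and giving states to the two new endpoints. The stated skein algebra of a once punctured polygon is generated by the stated arcs around its corners \cite{Ko}.

\item[(A3)] \cite{BL,BW2} For odd $n$, the $h_v$ form a basis of the radical of $\la\cdot,\cdot\ra$ on $L/nL$. The center of $\cT$ is generated by the $Z^{nb}$, $b\in L_0$, and the $H_v^{\pm1}$. A character of the span of the $Z^{nb}$, together with $n$-th roots of its values on the $H_v^n$, determines a unique irreducible $\cT$-module $E$. If $F$ has $p'$ punctures, then $\dim E=n^{3g-3+p'}$. The monomials indexed by $L_0/(nL_0+\sum\Z h_v)$ give a basis of $\operatorname{End}E$.

\item[(A4)] \cite{BW1,BW2} The element $\Tr(T_n(\gamma))$ is a combination of monomials $Z^{nb}$ with $b\equiv[\gamma]\bmod2L$. Let $r\colon\pi_1F\to\SL_2(\C)$ be a representation. Suppose we are given an equivariant map from the lifts of the punctures to $\C P^1$ which separates the endpoints of every edge, and let $x_e$ be its shear parameters. Then there is a character $\zeta$ of the span of the $Z^{nb}$ such that $\zeta(Z^{2ne})=x_e$ for every edge $e$, and $\zeta(\Tr(T_n(\gamma)))=-\tr r(\gamma)$ for every simple closed curve $\gamma$. The shear parameters are normalized as in Section \ref{Triangulations}, which is the normalization matching the corner rule in (A2).
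\end{itemize}

\end{document}
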